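\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Geom}{\operatorname{Geom}}

\title{The separation distance of hyperplane arrangement walks\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the separation distance, and an optimal strong stationary time, for the random walk on the chambers of a central hyperplane arrangement with arbitrary face weights. This removes the symmetry assumption from a theorem of Nestoridi. For non-central arrangements the formula holds up to one step, which is best possible. We deduce a necessary and sufficient condition for separation cutoff. For a class containing the weighted Tsetlin library on every graph, we prove that cutoff is equivalent to the product condition. In general no spectral criterion exists: walks with identical eigenvalues approximate the separation curve of every finite Markov chain.
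\end{abstract}

\section{Introduction}
Walks on the chambers of a hyperplane arrangement include the Tsetlin library, inverse riffle shuffles and many walks on the hypercube. Their eigenvalues are known for all weights \cite{BHR,BD}. Nestoridi \cite{N} found their separation distance when the weights are invariant under a group that is transitive on the chambers, and gave a lower bound for other weights. Here we determine the separation distance without any symmetry, and use the answer to study cutoff.

Let $\cA$ be a finite, nonempty set of affine hyperplanes in $\RR^n$. It is \emph{central} if every hyperplane contains the origin. Each point of $\RR^n$ has a sign $+$, $-$ or $0$ with respect to each hyperplane. The points with a given sign vector form a \emph{face}, and the faces with no zero sign are the \emph{chambers}. The product $FE$ of two faces is obtained by filling the zeros of $F$ with the signs of $E$.

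Let $w$ be a probability measure on the faces. We always assume that $w$ is \emph{separating}, meaning that no hyperplane contains all the faces of positive weight. Pick $F^1,F^2,\dots$ independently from $w$. The walk started at the chamber $C$ is $C^t=F^t\cdots F^1C$. Put
\[
T=\min\{t: F^1\cdots F^t \text{ is a chamber}\},\qquad Z=F^1\cdots F^T .
\]
The law $\pi$ of $Z$ is the unique stationary distribution \cite{BD}. Write $s(t)$ for the separation distance at time $t$ from the worst starting chamber.

For central arrangements, \cite[Theorems 1 and 4]{N} state that $s(t)\ge \PP(T>t)$, with equality under the symmetry assumption above. For general weights the right quantity is
\[
\bar s(t)=\max_{D}\ \PP(T>t\mid Z=D).
\]
Here and below, a maximum or minimum over $D$ runs over the chambers with $\pi(D)>0$. Call a stopping time \emph{universal} if it depends only on the faces picked and on independent coin tosses, and is a strong stationary time from every starting chamber. Our main result is the following.

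\begin{theorem}\label{main}
Let $\cA$ be a hyperplane arrangement with arbitrary separating weights.
\begin{enumerate}
\item[(a)] If $\cA$ is central, then $s(t)=\bar s(t)$ for every $t\ge0$.
\item[(b)] For every $\cA$ and $t\geq 0$ we have $\bar s(t+1)\le s(t)\le \bar s(t)$. Each bound is attained at all times by some walk.
\item[(c)] There is an explicit universal strong stationary time $\tau\ge T$ with $\PP(\tau>t)=\bar s(t)$ for all $t$. Every universal strong stationary time $\tau'$ satisfies $\PP(\tau'>t)\ge\bar s(t)$ for all $t$.
\end{enumerate}
\end{theorem}

Thus $\tau$ is optimal whenever $\cA$ is central. Lemma \ref{path} below writes $\bar s(t)$ explicitly in terms of the weights. We can also say exactly when the formula of \cite{N} survives. A \emph{flat} is a nonempty intersection of hyperplanes of $\cA$, the whole space included. The eigenvalues of the walk are the numbers $\lambda_X=\sum_{F\subseteq X}w(F)$, where $X$ is a flat \cite{BHR,BD}. Define a vector $q_t$, indexed by the chambers, by $q_t(D)=\PP(F^1\cdots F^t=D)$.

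\begin{theorem}\label{equal}
Let $\cA$ be central and let $\ell$ be the number of distinct eigenvalues. The following are equivalent:
\begin{enumerate}
\item[(i)] $s(t)=\PP(T>t)$ for all $t$;
\item[(ii)] $T$ is a strong stationary time;
\item[(iii)] $T$ and $Z$ are independent;
\item[(iv)] $q_1,\dots,q_{\ell-1}$ are multiples of a single vector.
\end{enumerate}
If $\cA$ has at least two hyperplanes and $G$ is a group of linear maps preserving $\cA$, then (i) holds for all $G$-invariant separating weights if and only if $G$ is transitive on the chambers.
\end{theorem}

When these conditions fail, the role of $\EE T$ is taken over by
\[
t_*=\max_D\ \EE[T\mid Z=D].
\]
Let $\gamma=1-\max_{H\in\cA}\lambda_H$ be the spectral gap. The \emph{rank} of a central arrangement is the codimension of the intersection of all its hyperplanes. We write $\Geom(p)$ for a geometric variable on $\{1,2,\dots\}$ with mean $1/p$. The terms in a sum of such variables are always independent.

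\begin{proposition}\label{spectral}
Let $\cA$ be central of rank $r$, and let $\gamma_j$ be the minimum of $1-\lambda_X$ over the flats of codimension $j$. Then
\[
s(t)\le \PP\Big(\sum_{j=1}^r\Geom(\gamma_j)>t\Big)
\qquad\text{and}\qquad
\EE T\le t_*\le \frac r\gamma\le r\,\EE T .
\]
\end{proposition}

Section \ref{braid} shows that the first bound can be an equality, and that $t_*/\EE T$ can be arbitrarily close to $r$. The next result characterizes cutoff for all hyperplane arrangement walks. Put
\[
\Delta=\max_D\ \EE[(T-t_*)^+\mid Z=D].
\]

\begin{proposition}\label{criterion}
A sequence of hyperplane arrangement walks with $t_*\to\infty$ has separation cutoff if and only if $\Delta=o(t_*)$. In that case the cutoff is at $t_*$, with window $\Delta+1$.
\end{proposition}

For a large class of walks with no symmetry, this reduces to the product condition.

\begin{theorem}\label{product}
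Suppose that each open half-space bounded by a hyperplane of $\cA$ contains at most one face of positive weight. Then, for every $D$ with $\pi(D)>0$,
\begin{equation}\label{varbound}
\Var(T\mid Z=D)\le \frac{1-\gamma}{\gamma}\,\EE[T\mid Z=D].
\end{equation}
A sequence of such walks with $t_*\to\infty$ has separation cutoff if and only if $\gamma t_*\to\infty$. The cutoff is then at $t_*$, with window $\sqrt{t_*/\gamma}$.
\end{theorem}

The hypothesis holds, for all weights, for the Tsetlin library, for its version on the acyclic orientations of any graph, and for the nearest neighbor walk on the hypercube. The order of the window cannot be improved in this class.

One would like a criterion for all weights that involves only the eigenvalues or the law of $T$. Our last theorem rules this out. Call $f:\{0,1,2,\dots\}\to[0,1]$ \emph{admissible} if it is nonincreasing, $f(0)=1$, and $f(t+u)\le f(t)f(u)$ for all $t,u$. The separation distance of any ergodic finite Markov chain with at least two states is admissible.

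\begin{theorem}\label{universal}
Let $r\ge1$ and $0<\eta<1$. There is a family of walks on the Boolean arrangement in $\RR^{r+1}$ with the following properties. They all have the same eigenvalues and the same law of $T$, and $\PP(T>1)\le\eta$. For every admissible $f$, one of them satisfies
\[
|s(t)-f(t)|\le\eta\qquad\text{for all } 0\le t\le r .
\]
\end{theorem}

So the pointwise limits of separation curves of hyperplane arrangement walks are exactly the admissible functions.

\subsection{Literature and organization of the paper}
The walks were introduced by Bidigare, Hanlon and Rockmore \cite{BHR}. Brown and Diaconis \cite{BD} described $\pi$ and bounded the total variation distance by $\PP(T>t)$; see also \cite{AthD}. The closest work to ours is \cite{N}, from which we take the idea of starting the walk at the chamber opposite to the target. References to statements in \cite{N} follow the arXiv version. Francis and Nestoridi \cite{FN} recently used the symmetric formula to find separation profiles of several shuffles.

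The law of a coalescence time conditioned on the output is familiar from the perfect sampling algorithms of Fill \cite{Fill98} and of Fill, Machida, Murdoch and Rosenthal \cite{FMMR}. Theorem \ref{main}(a) is an analogue of Fill's relation between this law and separation for monotone chains, with each chamber in turn serving as the bottom state. The separation distance of the Tsetlin library goes back to Fill \cite{Fill96}, and the conditional laws for that chain are studied by Dobrow and Fill \cite{DF}. The time $\tau$ is obtained by applying a construction of Aldous and Diaconis \cite{AD} to the product of the faces. Lemma \ref{path} is a probabilistic form of an expansion of Brown \cite{Brown}.

The product condition is known to characterize separation cutoff for birth and death chains started at an endpoint \cite{DSC}, and Connor \cite{Connor} proved a result of this kind for tuples of independent processes. See \cite{Salez} for background on the product condition. Aldous \cite{A91,A16} proved concentration criteria and bounds of the form \eqref{varbound} for unconditioned cover times. The conditioning on $Z$ is what requires a different argument here. Theorem \ref{universal} is in the spirit of Teyssier's theorem \cite{Tey} that general Markov chains can have any total variation cutoff profile.

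Section \ref{prelim} fixes notation. Sections \ref{braid} and \ref{boolean} contain examples, and Section \ref{boolean} also proves Theorem \ref{universal}. Theorems \ref{main} and \ref{equal} and Proposition \ref{spectral} are proved in Section \ref{proofs}. Section \ref{cutoff} proves Proposition \ref{criterion} and Theorem \ref{product}.

\section{Preliminaries}\label{prelim}
\subsection{Separation, strong stationary times and cutoff}
Let $K$ be the transition matrix of the walk. The separation distance is
\[
s(t)=\max_C\max_D\Big(1-\frac{K^t(C,D)}{\pi(D)}\Big),
\]
where $C$ runs over all chambers. It is nonincreasing and submultiplicative. Indeed, let $\Pi$ be the matrix whose rows all equal $\pi$. Then $K^t=(1-s(t))\Pi+s(t)Q_t$ for a stochastic matrix $Q_t$ with $\pi Q_t=\pi$, and multiplying two such identities gives $s(t+u)\le s(t)s(u)$.

A finite, possibly randomized, stopping time $\tau$ is a \emph{strong stationary time} if
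\[
\PP(\tau\le t,\ C^t=D)=\PP(\tau\le t)\,\pi(D)
\]
for all times $t$ and all chambers $D$. Since $\pi K=\pi$, this is the same as asking that $C^\tau$ have law $\pi$ and be independent of $\tau$.

A sequence of walks has \emph{cutoff} at times $t_n\to\infty$ if $s(\lfloor ct_n\rfloor)$ tends to $1$ for every $0<c<1$ and to $0$ for every $c>1$. The cutoff has \emph{window} $u_n=o(t_n)$ if
\[
\lim_{c\to\infty}\liminf_{n\to\infty}s(\lfloor t_n-cu_n\rfloor)=1,
\qquad
\lim_{c\to\infty}\limsup_{n\to\infty}s(\lfloor t_n+cu_n\rfloor)=0 .
\]

\subsection{Products of faces}
We identify faces with their sign vectors. The product is associative, and its identity is the zero vector $O$, which we adjoin if it is not a face. Put
\[
B_t=F^1\cdots F^t,\qquad L_t=F^t\cdots F^1,\qquad B_0=L_0=O .
\]
For each $t$, the products $B_t$ and $L_t$ have the same law and the same zeros. Also $B_t=Z$ for $t\ge T$. Hence
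\begin{equation}\label{basic}
K^t(C,D)=\PP(B_tC=D),\qquad q_t(D)=\PP(T\le t,\ Z=D),\qquad 1-\bar s(t)=\min_D\frac{q_t(D)}{\pi(D)} .
\end{equation}
Since $T>t$ whenever $F^1,\dots,F^t$ lie in a common hyperplane,
\begin{equation}\label{gap}
\bar s(t)\ge\PP(T>t)\ge(1-\gamma)^t .
\end{equation}

The sequence $(B_t)$ is a Markov chain. It leaves the state $Y$ with probability
\[
\rho(Y)=w\{F: YF\ne Y\}.
\]
If $Y$ is a face and $X(Y)$ is the smallest flat containing it, then $\rho(Y)=1-\lambda_{X(Y)}$. Moreover, $\rho(Y)\ge\gamma$ unless $Y$ is a chamber. Let $\Gamma$ be the sequence of distinct values of $(B_t)$. It starts at $O$ and ends at $Z$.

\begin{lemma}\label{path}
For a sequence of distinct sign vectors $O=Y_0,\dots,Y_k$ in which only $Y_k$ is a chamber,
\[
\PP\big(\Gamma=(Y_0,\dots,Y_k)\big)=\prod_{i=0}^{k-1}\frac{w\{F:Y_iF=Y_{i+1}\}}{\rho(Y_i)} .
\]
If this probability is positive, then $\rho(Y_0)>\dots>\rho(Y_k)=0$, and conditionally on this value of $\Gamma$ the time $T$ has the law of $\sum_{i<k}\Geom(\rho(Y_i))$.
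\end{lemma}
\begin{proof}
The product formula and the conditional law are the decomposition of a Markov chain into its jump chain and its holding times. Every face that changes $Y_{i+1}$ also changes $Y_i$. A face $F$ of positive weight with $Y_iF=Y_{i+1}$ changes $Y_i$ but not $Y_{i+1}$. This gives the strict inequalities.
\end{proof}

The law of $T$ given $Z=D$ is therefore an explicit mixture of sums of geometric variables, indexed by chains of faces of $D$.

\section{Braid arrangement, card shuffles and graphs}\label{braid}
Given a simple graph on $\{1,\dots,n\}$, take the hyperplane $x_u=x_v$ for each edge $uv$. The chambers correspond to the acyclic orientations of the graph. Give weight $w_v>0$ to the face containing the basis vector $e_v$. A step of the walk picks a vertex $v$ and directs all its edges towards it \cite{AthD}. The chamber $Z$ directs each edge towards the endpoint that occurs first in $F^1,F^2,\dots$.

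The only basis vector in the half-space $x_u>x_v$ is $e_u$. So Theorem \ref{product} applies to every graph and all weights, with $\gamma$ the minimum of $w_u+w_v$ over the edges.

\paragraph{The Tsetlin library.}
The complete graph gives the braid arrangement and the move-to-front rule. Let $W_j$ be the sum of the $j$ smallest weights. Given that $Z$ is the ordering $(z_1,\dots,z_n)$, the path $\Gamma$ is determined, and the parameters in Lemma \ref{path} are $w_{z_i}+\dots+w_{z_n}$ for $1\le i<n$. They are simultaneously smallest when the cards are listed by decreasing weight. We recover the formula (compare \cite{Fill96,DF})
\begin{equation}\label{tsetlin}
s(t)=\PP\Big(\sum_{j=2}^n\Geom(W_j)>t\Big),\qquad t_*=\sum_{j=2}^n\frac1{W_j}.
\end{equation}
As $n\to\infty$, there is cutoff if and only if $W_2\sum_{j\ge2}1/W_j\to\infty$. Since $W_j\ge jW_2/2$, the sum in \eqref{tsetlin} has variance at most $4/W_2^2$, so the window is $1/W_2$.

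\begin{remark}
The lemma in Section 3 of \cite{N} asserts that $s(t)=\PP(T>t)$ for the Tsetlin library with arbitrary weights. This fails for unequal weights: for $n=3$ we have $s(2)=\max_iw_i$ and $\PP(T>2)=\sum_iw_i^2$.

Theorem 3(a) of \cite{N} rests on that lemma and is affected too. Take $n=k^2$ and $M=2n-k$. Give weight $1/M$ to $k$ cards and $2/M$ to the others. The solution of $\sum_ie^{-w_it_0}=1/2$ is $t_0=M\log k+O(M)$. The hypotheses of that theorem hold, and it would keep $s(t_0+M)$ bounded away from $1$. But by \eqref{tsetlin} the cutoff occurs at
\[
t_*=\sum_{j=2}^k\frac Mj+\sum_{j=1}^{n-k}\frac M{k+2j}=\frac32M\log k+O(M).
\]
We use neither statement.
\end{remark}

\paragraph{Connected graphs with equal weights.}
Let $w_v=1/n$, and let $T'$ be the time needed to pick $n-1$ distinct vertices. Then $T\le T'$. The time $T'$ is independent of the order in which the vertices first occur, hence of $Z$.

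Root a spanning tree at a vertex $v$, and choose an acyclic orientation $D$ that directs the tree away from $v$. On $\{Z=D\}$, every vertex occurs before its parent. The last two vertices to occur are therefore $v$ and one of its children, so $T=T'$. Theorem \ref{main} gives $s(t)=\PP(T'>t)$. Thus \emph{all connected graphs on $n$ vertices have the same separation distance as random-to-top}, with cutoff at $n\log n$.

\paragraph{Stars.}
Give weight $a$ to the center of a star and weight $(1-a)/r$ to each of its $r$ leaves. The rank is $r$, and $\gamma_j=a+j(1-a)/r$. If the center is conditioned to occur last, then $T$ has the law of $\sum_j\Geom(\gamma_j)$. So the first bound of Proposition \ref{spectral} is an equality. We have $t_*\ge r$ and $\EE T\le1/a$, so $t_*/\EE T\to r$ as $a\to1$.

For $a=1/2$ we have $\EE T\le2$, while $t_*\sim(2\log 2)r$. The sum $\sum_j\Geom(\gamma_j)$ has variance of order $r$ and satisfies the central limit theorem. The window is therefore exactly of order $\sqrt r$, which is the order of $\sqrt{t_*/\gamma}$.

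\section{Boolean arrangement and hypercube walks}\label{boolean}
For the coordinate hyperplanes of $\RR^n$, the faces are all the vectors in $\{+,-,0\}^n$ and the chambers are the vertices of the hypercube.

\paragraph{The nearest neighbor walk with biased signs.}
With probability $w_i^\pm>0$, set coordinate $i$ to $\pm$. The sign used at the first choice of a coordinate is independent of the sequence of coordinates chosen. So $T$ and $Z$ are independent and $s(t)=\PP(T>t)$, without the assumption $w_i^+=w_i^-$ made in \cite{N}. By Theorem \ref{product}, as $n\to\infty$ there is cutoff if and only if $\EE T\cdot\min_i(w_i^++w_i^-)\to\infty$. This is a discrete time counterpart of the criterion in \cite{Connor}.

\paragraph{The symmetric formula is unstable.}
Fix $0<\delta<1/2$. With probability $\delta$, jump to a uniform chamber. Otherwise choose a uniform coordinate and set it to $+$ with probability $p$, and to $-$ with probability $1-p$. For $p=1/2$ the weights are symmetric and $s(t)=\PP(T>t)\le(1-\delta)^t$.

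Now take $p=1/2+\delta$. This multiplies each weight by a factor in $[1-2\delta,1+2\delta]$ and does not change the law of $T$. We claim that separation now stays near $1$ for order $n$ steps. Let $D=(+,\dots,+)$, and let $N_j$ be the number of distinct values among $j$ independent uniform coordinates. For $j\le n-2$,
\[
\PP(T=j+1,\ Z=D)=\delta2^{-n}(1-\delta)^j\,\EE\big[(1+2\delta)^{N_j}\big].
\]
With $\theta=(1-\delta)(1+2\delta)>1$, this lies between $\delta2^{-n}\theta^j(1-j/n)^j$ and $\delta2^{-n}\theta^j$. The choice $j=\lfloor(1-\theta^{-1/2})n\rfloor$ gives $\pi(D)\ge\delta2^{-n}\theta^{j/2}$. Hence $\PP(T\le t\mid Z=D)\le t\theta^{t-j/2}$ for $t\le j$, and $s(\lfloor j/4\rfloor)\to1$.

\paragraph{Walks with a prescribed separation curve.}
\begin{proof}[Proof of Theorem \ref{universal}]
The maximum of two admissible functions is admissible. Replacing $f(t)$ by $\max\{f(t),(\eta/2)^t\}$ changes it by at most $\eta/2$, so we may assume that $f(r)\ge(\eta/2)^r$ and aim for an error of $\eta/2$. Put
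\[
c_0=1,\qquad c_k=\frac{f(r-k)-f(r-k+1)}{f(r)}\quad(1\le k\le r).
\]
Then $0\le c_k\le(2/\eta)^r$, and $a_k:=c_0+\dots+c_k=f(r-k)/f(r)\ge1$. Set $a_k=0$ for $k<0$.

For $1\le i\le r$, let $F_i$ be the face with sign $-$ in the coordinates before $i$, sign $+$ in coordinate $i$, and $0$ in the coordinates after $i$. For a chamber $E$, let $|E|$ be the number of plus signs among its first $r$ coordinates. For small $\varepsilon>0$, define
\[
w(F_i)=\varepsilon,\qquad w(E)=\beta\,c_{|E|}\,\varepsilon^{|E|},
\]
where $\beta$ makes the total weight of the chambers equal to $1-r\varepsilon$. All other faces have weight zero. Then $\beta=\frac12+O(\varepsilon)$. Throughout the proof, implied constants depend only on $r$ and $\eta$.

The weights of the faces that are not chambers do not depend on $f$, so neither do the eigenvalues. The last coordinate of each $F_i$ is zero. Hence $T$ is the first time that a chamber is picked, and $\PP(T>t)=(r\varepsilon)^t$.

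Fix a chamber $D$ with $|D|=k$, and let $0\le j\le k$. The event $\{T=j+1,\ Z=D\}$ consists of the words $F_{i_1}\cdots F_{i_j}E$ with product $D$. Such a word has probability $\beta c_{|E|}\varepsilon^{j+|E|}$. Each plus sign of $D$ comes from one of the letters, so $j+|E|\ge k$.

Equality holds exactly when none of the plus signs in the first $r$ coordinates of a letter is hidden by an earlier letter. This means that $i_1<\dots<i_j$ and that $E$ has sign $-$ in the coordinates up to $i_j$. Exactly one word with product $D$ has this form: $i_1,\dots,i_j$ must be the first $j$ plus positions of $D$, and $E$ must agree with $D$ after $i_j$. (For $j=0$ the word is $E=D$.) Therefore
\[
\PP(T=j+1,\ Z=D)=\tfrac12c_{k-j}\,\varepsilon^k+O(\varepsilon^{k+1}).
\]
Since $\PP(T>k+1)=O(\varepsilon^{k+1})$, summing over $j$ gives
\[
\PP(T>t\mid Z=D)=\frac{a_{k-t}}{a_k}+O(\varepsilon).
\]
For $t\le k$, submultiplicativity gives
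\[
\frac{a_{k-t}}{a_k}=\frac{f(r-k+t)}{f(r-k)}\le f(t),
\]
with equality when $k=r$. For $t>k$ the ratio is zero. By Theorem \ref{main}(a), $s(t)=f(t)+O(\varepsilon)$ for all $t\le r$. It remains to take $\varepsilon$ small in terms of $r$ and $\eta$.
\end{proof}

\section{The proof of Theorem \ref{main} and its consequences}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $B_t=D$, then $B_tC=D$ for every $C$. So $K^t(C,D)\ge q_t(D)$, and \eqref{basic} gives $s(t)\le\bar s(t)$ for every arrangement.

If $\cA$ is central, then $-D$ is a chamber. The product $B_t(-D)$ disagrees with $D$ at each zero of $B_t$, so it equals $D$ only if $B_t=D$. Thus $K^t(-D,D)=q_t(D)$ for every $D$, and $s(t)=\bar s(t)$.

(b) It remains to prove the lower bound. Although $D$ need not have an opposite chamber, it has one around each of its faces. Let $F$ be a face of $D$, and choose $x\in F$ and $y\in D$. For small $\varepsilon>0$, the point $x-\varepsilon(y-x)$ lies in a chamber $D_F$ that disagrees with $D$ at every zero of $F$. As in part (a), $FB_tD_F=D$ if and only if $FB_t=D$. Consequently,
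\[
\PP(FB_t=D)=\sum_{E:\,FE=D}K^t(D_F,E)\ \ge\ (1-s(t))\sum_{E:\,FE=D}\pi(E),
\]
where $E$ runs over chambers. If $F$ is not a face of $D$, the two outer expressions are both zero. Multiplying by $w(F)$ and summing over all $F$, we obtain
\[
q_{t+1}(D)\ge(1-s(t))\,(\pi K)(D)=(1-s(t))\,\pi(D).
\]
By \eqref{basic}, $\bar s(t+1)\le s(t)$.

The upper bound is attained by every central arrangement. For the lower bound, take the points $0$ and $1$ in $\RR$, each with weight $1/2$. Then $\pi$ is concentrated on the interval $(0,1)$, and $s(t)=2^{-t}=\bar s(t+1)$.

(c) Put $\alpha_t=1-\bar s(t)$, which increases from $\alpha_0=0$ to $1$. Define $\tau$ as follows. At time $t\ge1$, if we have not yet stopped and $L_t$ is a chamber $D$, stop with probability
\[
\frac{(\alpha_t-\alpha_{t-1})\,\pi(D)}{q_t(D)-\alpha_{t-1}\pi(D)},
\]
where $0/0=0$. This number lies in $[0,1]$ because $q_t(D)\ge\alpha_t\pi(D)$. Clearly $\tau\ge T$. We show by induction that, for all chambers $D$,
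\begin{equation}\label{sst}
\PP(\tau\le t,\ L_t=D)=\alpha_t\pi(D).
\end{equation}
The case $t=0$ is trivial. On $\{\tau\le t-1\}$ the product $L_{t-1}$ is a chamber, and $L_t=F^tL_{t-1}$ with $F^t$ independent of the past. The induction hypothesis and $\pi K=\pi$ give
\[
\PP(\tau\le t-1,\ L_t=D)=\alpha_{t-1}\pi(D).
\]
So the denominator above equals $\PP(\tau\ge t,\ L_t=D)$, and the numerator equals $\PP(\tau=t,\ L_t=D)$. This proves \eqref{sst}. On $\{\tau\le t\}$ we have $C^t=L_t$ for every starting chamber. Hence $\tau$ is universal and $\PP(\tau>t)=\bar s(t)$.

Now let $\tau'$ be universal and fix $t$. Put $\mu(Y)=\PP(\tau'\le t,\ L_t=Y)$ and $\alpha=\sum_Y\mu(Y)$. Strong stationarity from the starting chamber $C$ gives $\sum_{Y:\,YC=C}\mu(Y)=\alpha\pi(C)$. Summing over $C$,
\[
\sum_Y\mu(Y)\,\#\{C:YC=C\}=\alpha=\sum_Y\mu(Y).
\]
A chamber $Y$ fixes exactly one chamber, and any other $Y$ fixes at least two. So $\mu$ is supported on chambers. It follows that $\alpha\pi(D)=\mu(D)\le q_t(D)$ for every $D$, and hence $\alpha\le1-\bar s(t)$.
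\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
The probability $\PP(T>t)$ is the $\pi$-average of the numbers $\PP(T>t\mid Z=D)$, and $s(t)$ is their maximum. So (i) is equivalent to (iii). From any start we have $\PP(T\le t,\ C^t=D)=q_t(D)$. Thus (ii) and (iii) both say that $q_t=\PP(T\le t)\,\pi$ for all $t$, and this implies (iv).

Assume (iv). By Lemma \ref{path}, $\sum_tq_t(D)z^t$ is a linear combination of functions
\[
\frac{z^k}{(1-\lambda_0z)\cdots(1-\lambda_kz)},
\]
where the $\lambda_i=1-\rho(Y_i)$ are distinct eigenvalues. By partial fractions there are vectors $v_\lambda$, one for each distinct eigenvalue, with $q_t=\sum_\lambda\lambda^tv_\lambda$ for all $t\ge0$ (here $0^0=1$). Inverting a Vandermonde matrix expresses each $v_\lambda$ through $q_0=0,q_1,\dots,q_{\ell-1}$. So all the $q_t$ lie on one line through the origin, and so does their limit $\pi$. This gives (iii).

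If $G$ is transitive on the chambers and $w$ is invariant, then each $q_t$ is a constant vector and (iv) holds. Conversely, let $w$ be the average of the uniform measure on the faces of codimension one and the uniform measure on one $G$-orbit of chambers. Every chamber $D$ has two facets $F,F'$ in different hyperplanes, and $FF'=D$. So $\pi$ has full support. If (i) holds, then the nonzero vector $q_1$ is a multiple of $\pi$. Since $q_1$ is supported on the chosen orbit, that orbit contains every chamber.
\end{proof}

\begin{remark}
The conditions of Theorem \ref{equal} can hold with no group present. Take $M\ge n\ge2$ vectors in $\RR^n$, any $n$ of which are independent, and let $\cA$ consist of the hyperplanes they span. Pick the face containing a uniformly chosen vector. Then $T$ is the time needed to pick $n$ distinct vectors, while $Z$ depends only on the order of first occurrences. So (iii) holds, and $s(t)$ is a coupon collector tail.
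\end{remark}

\begin{proof}[Proof of Proposition \ref{spectral}]
Along $\Gamma$, the codimension of $X(Y_i)$ decreases strictly from $r$ to $0$. When it equals $j\geq 1$, we have $\rho(Y_i)\ge\gamma_j$. By Lemma \ref{path}, the law of $T$ given $\Gamma$ is stochastically dominated by $\sum_{j=1}^r\Geom(\gamma_j)$. The same is then true given $Z$, and Theorem \ref{main}(a) gives the first bound. Taking means, $t_*\le\sum_j1/\gamma_j\le r/\gamma$. Finally, $\EE T\le t_*$ by averaging over $Z$, and $\EE T\ge1/\gamma$ by \eqref{gap}.
\end{proof}

\section{Cutoff without symmetry}\label{cutoff}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $D_*$ attain the maximum defining $t_*$. Given $Z=D_*$, the variables $(t_*-T)^+$ and $(T-t_*)^+$ have the same mean, which is at most $\Delta$. Theorem \ref{main}(b) and Markov's inequality give
\[
s(t)\le\frac{\Delta}{t-t_*}\quad(t>t_*),\qquad\quad
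1-s(t)\le\PP(T\le t+1\mid Z=D_*)\le\frac{\Delta}{t_*-t-1}\quad(t<t_*-1).
\]
So $\Delta=o(t_*)$ implies cutoff at $t_*$ with window $\Delta+1$.

Conversely, suppose that there is cutoff at $t_n$. Fix $0<\varepsilon<1$ and put $u=\lfloor(1+\varepsilon)t_n\rfloor$. By Theorem \ref{main}(b) and submultiplicativity,
\begin{equation}\label{tail}
\max_D\EE[(T-u-1)^+\mid Z=D]\le\sum_{t\ge u+1}\bar s(t)\le\sum_{t\ge u}s(t)\le\frac{u\,s(u)}{1-s(u)}=o(t_n).
\end{equation}
Hence $t_*\le(1+\varepsilon+o(1))t_n$. Also $t_*\ge t\,\bar s(t)\ge t\,s(t)$ for every $t$, and the choice $t=\lfloor(1-\varepsilon)t_n\rfloor$ gives $t_*\ge(1-\varepsilon-o(1))t_n$. Thus $t_*\sim t_n$. Now \eqref{tail} yields $\Delta\le|u+1-t_*|+o(t_n)=(\varepsilon+o(1))t_*$, and $\varepsilon$ is arbitrary.
\end{proof}

We need the continuous form of the FKG inequality \cite{FKG,KR}. It states that if a probability density $p$ on $\RR^d$ satisfies
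\[
p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y)\qquad\text{for all }x,y,
\]
then any two square integrable, coordinatewise nondecreasing functions have nonnegative covariance under $p$. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\begin{proof}[Proof of Theorem \ref{product}]
Pick the faces at the times of an independent Poisson process of rate one, and let $\widetilde T$ be the time of the $T$th pick. Fix $D$ with $\pi(D)>0$, and use the subscript $D$ for conditioning on $Z=D$. Since $\widetilde T$ is a sum of $T$ standard exponential variables independent of the faces,
\begin{equation}\label{poisson}
\EE_D\widetilde T=\EE_DT,\qquad \Var_D\widetilde T=\Var_DT+\EE_DT .
\end{equation}
For each face $F$ of positive weight, let $\xi_F$ be the first time that $F$ is picked. These are independent exponential variables with rates $w(F)$. For $H\in\cA$, let $S_H$ be the set of faces of positive weight not contained in $H$, and put $\xi_H=\min_{F\in S_H}\xi_F$.

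\emph{Step 1: the conditioned times are positively correlated.}
The sign of $Z$ at $H$ is the sign of the first member of $S_H$ to be picked. Since $\pi(D)>0$, some member of $S_H$ lies on the same side of $H$ as $D$. By hypothesis there is only one, which we call $F_H$. Up to a null set,
\[
\{Z=D\}=\{\xi_{F_H}<\xi_F\ \text{ for all } H\in\cA \text{ and } F\in S_H\setminus\{F_H\}\}.
\]
The set of positive vectors satisfying these inequalities is closed under $\vee$ and $\wedge$. The conditional density of $\xi=(\xi_F)$ is proportional to the indicator of this set times $\exp(-\sum_Fw(F)\xi_F)$. It therefore satisfies the hypothesis of the FKG inequality.

\emph{Step 2: two increasing functions.}
Let $\rho_u$ be the value of $\rho$ at the product of the faces picked up to time $u$. Then
\[
\widetilde T=\max_H\xi_H,\qquad \rho_u=w\Big(\bigcup_{H:\ \xi_H>u}S_H\Big).
\]
Both are nondecreasing functions of $\xi$. We have $\rho_u\ge\gamma$ for $u<\widetilde T$, and $\rho_u=0$ afterwards. So, with $I=\int_0^\infty\rho_u\,du$, the variable
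\[
I-\gamma\widetilde T=\int_0^\infty(\rho_u-\gamma)^+\,du
\]
is also a nondecreasing function of $\xi$. It lies between $0$ and $\widetilde T$, so it is square integrable. By Step 1, $\Cov_D(\widetilde T,\,I-\gamma\widetilde T)\ge0$, that is,
\begin{equation}\label{fkg}
\gamma\Var_D\widetilde T\le\Cov_D(\widetilde T,I).
\end{equation}

\emph{Step 3: computing the covariance.}
Given $\Gamma=(Y_0,\dots,Y_k)$, the holding times in continuous time are $E_i/\rho(Y_i)$, where $E_0,\dots,E_{k-1}$ are independent standard exponentials. Thus
\[
\widetilde T=\sum_{i<k}\frac{E_i}{\rho(Y_i)},\qquad I=\sum_{i<k}E_i,
\]
and so $\Cov(\widetilde T,I\mid\Gamma)=\EE[\widetilde T\mid\Gamma]$ and $\EE[I\mid\Gamma]=k$.

A pick changes the product exactly when it is the first pick from some $S_H$. On $\{Z=D\}$, the number $k$ of changes is therefore the number of distinct faces among the $F_H$, which depends only on $D$. So $\EE[I\mid\Gamma]$ is constant on $\{Z=D\}$, and the law of total covariance gives
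\[
\Cov_D(\widetilde T,I)=\EE_D\widetilde T .
\]
Together with \eqref{poisson} and \eqref{fkg}, this proves \eqref{varbound}.

\emph{Step 4: cutoff.}
Since $\EE_DT\le t_*$ for every $D$, \eqref{varbound} gives
\[
\Delta\le\max_D\sqrt{\Var_DT}\le\sqrt{t_*/\gamma}.
\]
If $\gamma t_*\to\infty$, then $\Delta=o(t_*)$. As $\Delta+1\le2\sqrt{t_*/\gamma}$, Proposition \ref{criterion} gives cutoff at $t_*$ with the stated window.

Conversely, any cutoff occurs at $t_*$ by Proposition \ref{criterion}. Theorem \ref{main}(b) and \eqref{gap} then give
\[
(1-\gamma)^{2t_*+1}\le s(\lfloor2t_*\rfloor)\to0 .
\]
Since $t_*\to\infty$, this forces $\gamma t_*\to\infty$.
\end{proof}

\end{document}
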